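\documentclass[11pt,reqno]{article}

\usepackage{enumerate,amsthm,amsmath,amssymb,hyperref}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cory}[theo]{Corollary}
\newtheorem*{goldman}{Goldman's Theorem}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{nota}[theo]{Notation}
\newtheorem{ex}[theo]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tw}{\operatorname{tw}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Twisting numbers and minimal intersection of curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Goldman bracket of two curves on an oriented surface is a signed sum with one term for each crossing. Chas proved that if one of the curves is simple, then the size of this sum gives their minimal intersection number, for oriented and for unoriented curves.

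We give a short topological proof. We attach to a curve an integer that measures its total twisting around the simple curve. Every positive term of the bracket twists once more than the original curve and every negative term twists once less, so no two terms cancel. The same integer serves for both brackets and for separating and non-separating curves. No hyperbolic geometry is used.

\medskip
{\footnotesize\noindent\emph{Mathematics Subject Classification.} Primary: 57K20, 20E08.}
\end{abstract}

\section{Introduction}

Let $\Sigma$ be a connected oriented surface, which may have boundary and need not be compact. For free homotopy classes $a$ and $b$ of oriented closed curves on $\Sigma$, write $i(a,b)$ for the least number of crossings, counted with multiplicity, of two transverse representatives. Our purpose is to give a short proof of the theorem of Chas \cite{chas} that the Goldman bracket computes $i(a,b)$ whenever $a$ is simple.

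We first recall the bracket. If $\alpha$ and $\beta$ are transverse representatives of $a$ and $b$, then $[a,b]$ is the sum, over their crossings, of the sign of the crossing times the class of the loop product of $\alpha$ and $\beta$ based there. Goldman \cite{gold} showed that the sum depends only on $a$ and $b$, and that its bilinear extension is a Lie bracket.

Write $\overline{z}$ for the class $z$ with its direction reversed, put $\widehat{z}=z+\overline{z}$, and extend both operations linearly. The elements $\widehat z$ form a basis of the Lie subalgebra of \emph{unoriented curves}. Since $\overline{[a,b]}=[\overline a,\overline b]$, the bracket of this subalgebra is
\begin{equation}\label{unoriented}
[\widehat a,\widehat b]=\widehat{[a,b]}+\widehat{[\overline a,b]}.
\end{equation}
The \emph{number of terms} of a bracket is the sum of the absolute values of its coefficients. We take coefficients in the basis of the classes $z$ for oriented curves, and in the basis of the $\widehat z$ for unoriented curves.

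The first link between these brackets and intersection numbers appeared in \cite{gold}.

\begin{goldman}
If $a$ has a simple representative and $[a,b]$ or $[\widehat a,\widehat b]$ vanishes, then $i(a,b)=0$.
\end{goldman}

Goldman argued in Teichm\"uller space and asked for a topological proof. Chas gave one, and proved more. A simple curve in $a$ splits $\pi_1(\Sigma)$ as an amalgamated product or an HNN extension. Let $t(a,b)$ be the length of a cyclically reduced expression for $b$ in this splitting (Definition~\ref{t}).

\begin{main}[Chas \cite{chas}]
Suppose that $a$ has a simple representative. For every class $b$, the following four numbers coincide:
\begin{enumerate}[(i)]
\item the number of terms of $[a,b]$;
\item half the number of terms of $[\widehat a,\widehat b]$;
\item the minimal intersection number $i(a,b)$;
\item the length $t(a,b)$.
\end{enumerate}
\end{main}

The difficulty is to show that terms of opposite sign lie in different classes. In \cite{chas} this is done by comparing cyclic sequences of double cosets. It takes four non-conjugacy theorems, two for each kind of splitting. The shortest proofs known to us are those of Kabiraj \cite{kab}, for (i)$\,=\,$(iii), and of Chas and Kabiraj \cite{ck}, for (ii)$\,=\,$(iii), both on hyperbolic surfaces. They follow each crossing through Teichm\"uller space, and use a formula for the length of a loop product to show that a cancellation ties two crossing angles together in every metric. This contradicts Kerckhoff's lemma \cite{ker} that the angles vary strictly monotonically along a twist deformation.

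Here we tell the terms apart with one integer. The steps are as follows.
\begin{enumerate}[(1)]
\item A curve without unnecessary crossings traces a line in the tree dual to the lifts of the simple curve. Up to covering transformations, the line depends only on the class $b$ of the curve.
\item At each lift that it crosses, the curve turns by an amount that can be read from the previous lift and the next one. The signed total over one period is the \emph{twisting number} $\tw(b)$. It does not depend on the direction of $b$.
\item In either bracket, \emph{the term $z$ occurs with the sign $\tw(z)-\tw(b)$}. Hence nothing cancels.
\end{enumerate}
No metric is chosen or deformed, and no equation between words has to be solved. The outside input to these steps consists of three classical facts on surface groups and free groups, listed in Section~\ref{twisting}. The argument also handles powers of $a$ and iterated brackets (Corollary~\ref{iterate}).

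Several ingredients come from earlier work. The description of the terms as insertions of the simple curve, and the use of malnormality, are from \cite{chas}. That paper also remarks that its group theory could be done with actions on graphs. The third problem of its Section~13 proposes to define a number of twists and to follow it under the bracket, and $\tw$ is such a number. The tree and its lines are standard Bass--Serre theory \cite{serre}. Measuring twisting by the relative position of lifts is familiar from Dehn--Thurston coordinates \cite{ph} and annular projections \cite{mm}. What we add is an exact, additive version of this measurement for arbitrary curves, and the observation that it proves the Main Theorem.

Section~\ref{tree} sets up the tree and Section~\ref{twisting} constructs the twisting number. The Main Theorem is proved in Section~\ref{brackets}, and Section~\ref{examples} contains two examples.

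\section{Curves and the dual tree}\label{tree}

In this section we translate crossings into paths in a tree, and recall the definition of $t(a,b)$.

Fix a simple curve $\alpha$ in the class $a$, lying in the interior of $\Sigma$. If $\alpha$ is null-homotopic, it bounds a disk that every curve can be pushed off. Then $t(a,b)$ is taken to be $0$, and all four numbers vanish. So assume from now on that $\alpha$ is not null-homotopic. Choose $p\in\alpha$, let $x\in\pi=\pi_1(\Sigma,p)$ be the class of $\alpha$, and put $C=\langle x\rangle$.

The lifts of $\alpha$ to the universal cover are disjoint. Each of them separates the cover, since the cover is simply connected. Let $T$ be the graph with a vertex for each complementary region and an edge for each lift. It is connected and every edge separates it, so it is a tree. Orient each edge in the direction of a positive crossing, from the right of the lift to its left. The group $\pi$ acts on $T$, preserving these orientations and permuting the edges transitively. The edge $e$ given by the lift through the base point has stabilizer $C$.

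Let $\beta$ be a curve transverse to $\alpha$. Denote its crossings, in order, by $P_1,\dots,P_n$, and their signs by $\eps_1,\dots,\eps_n$. We assume $n\ge1$ and read these indices modulo $n$. Slide each crossing along $\alpha$ to $p$. The arc of $\beta$ from $P_i$ to $P_{i+1}$ then defines an element $g_i\in\pi$, and $g=g_1\cdots g_n$ represents the class $b$ of $\beta$. A lift of $\beta$ traces the bi-infinite path in $T$ whose edges are
\begin{equation}\label{path}
e_i=u_ie\quad(i\in\Z),\qquad\text{where } u_1=1 \text{ and } u_{i+1}=u_ig_i .
\end{equation}
The path runs along $e_i$ forwards if $\eps_i=1$ and backwards if $\eps_i=-1$. Since $u_{i+n}=gu_i$, the element $g$ shifts the path by $n$ edges.

\begin{defi}\label{taut}
The curve $\beta$ is \emph{taut} if this path never backtracks. Equivalently, there is no $i$ with $\eps_{i+1}=-\eps_i$ and $g_i\in C$.
\end{defi}

A path in a tree that never backtracks is embedded. So the path of a taut curve is a directed line $L$ in $T$.

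\begin{lem}\label{axis}
Freely homotopic taut curves have the same number of crossings, and their directed lines differ by an element of $\pi$.
\end{lem}

\begin{proof}
Let $v$ be a vertex and let $w$ be the vertex of $L$ nearest to it. The path from $v$ to $w$ to $gw$ to $gv$ does not backtrack, so $\dist(v,gv)=n+2\dist(v,L)$. Thus $n$ is the least distance that $g$ moves a vertex, the vertices moved by this distance are those of $L$, and $L$ is directed from $w$ to $gw$. Replacing $g$ by $ugu^{-1}$ therefore keeps $n$ and replaces $L$ by $uL$.
\end{proof}

\begin{nota}\label{insert}
For $k\in\Z$, let $\beta_{j,k}$ be the curve obtained from $\beta$ by inserting, just after $P_j$, $k$ turns around a parallel copy of $\alpha$. It has the same crossings and signs as $\beta$. The only change is that $g_j$ becomes $x^kg_j$. In particular, $\beta_{j,k}$ is taut if $\beta$ is. We denote its class by $b_{j,k}$.
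\end{nota}

The rest of this section only connects taut curves with item (iv) of the Main Theorem.

\begin{defi}[{\cite[Section 7]{chas}}]\label{t}
If $\alpha$ separates, then $\pi=G_1*_CG_2$, where $G_1$ and $G_2$ are the fundamental groups of the two sides. A word $w_1\cdots w_n$ with $n\geq2$ is \emph{cyclically reduced} if its letters, read cyclically, lie alternately in $G_1\setminus C$ and $G_2\setminus C$.

If $\alpha$ does not separate, move the base point slightly to the right of $\alpha$ and put $G=\pi_1(\Sigma\setminus\alpha)$. Let $y$ be a loop that begins by crossing $\alpha$ at $p$ and never meets $\alpha$ again. Then $\pi$ is the HNN extension of $G$ with stable letter $y$ and associated subgroups $C$ and $y^{-1}Cy$. Consider a word $y^{\eps_1}w_1\cdots y^{\eps_n}w_n$ with $n\ge1$, $\eps_i=\pm1$ and $w_i\in G$. It is \emph{cyclically reduced} if, read cyclically, it contains no $y^{-1}w_iy$ with $w_i\in C$ and no $yw_iy^{-1}$ with $w_i\in y^{-1}Cy$.

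If $b$ has a representative in $G_1$, $G_2$ or $G$, put $t(a,b)=0$. Otherwise a shortest word representing $b$ is cyclically reduced, and $t(a,b)$ is the number $n$ for any cyclically reduced word representing $b$.
\end{defi}

Lemma~\ref{axis} and the next proof show that the choice of word does not matter.

\begin{lem}\label{words}
If $t(a,b)=0$, then $b$ has a representative disjoint from $\alpha$. Otherwise $b$ has a taut representative with $t(a,b)$ crossings.
\end{lem}

\begin{proof}
The first statement is clear. For the second, take a cyclically reduced word for $b$.

If $\alpha$ separates, draw each $w_i$ on its own side, meeting $\alpha$ only at its ends. The product has $n$ crossings, and $g_i=w_i\notin C$.

If $\alpha$ does not separate, draw each $w_i$ away from $\alpha$. The product has one crossing, of sign $\eps_i$, for each letter $y^{\eps_i}$. When $(\eps_i,\eps_{i+1})=(-1,1)$ we have $g_i=w_i$, and when $(\eps_i,\eps_{i+1})=(1,-1)$ we have $g_i=yw_iy^{-1}$. In both cases $g_i\notin C$.
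\end{proof}

\section{Twisting numbers}\label{twisting}

This section contains the heart of the proof, Theorem~\ref{twist}. We use the following classical facts.
\begin{enumerate}[(a)]
\item A connected surface that is not closed has free fundamental group \cite[Chapter 4]{still}.
\item Two elements that generate a free group of rank two are a basis of it \cite[Proposition I.2.7]{ls}.
\item On an orientable surface, a simple closed curve that is not null-homotopic does not represent a proper power \cite[Theorem 4.2]{eps}.
\end{enumerate}
They give the well-known malnormality of $C$, in the following form.

\begin{lem}\label{free}
If $\Sigma$ is not the torus and $k\neq0$, then $x^k$ fixes no edge of $T$ other than $e$.
\end{lem}

\begin{proof}
If $x^k$ fixes $ue$, then $u^{-1}x^ku=x^l$ for some $l$. The group $H=\langle x,u\rangle$ is the fundamental group of a cover of $\Sigma$. If this cover were closed, then $\Sigma$ and the cover would have genus at least two, and $H$ would need at least four generators. So $H$ is free by (a). By (b), the relation above rules out rank two. Hence $H$ is cyclic, and $H=C$ by (c). Thus $ue=e$.
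\end{proof}

\begin{theo}\label{twist}
One can assign an integer $\tw(b)$ to every class $b$ having a taut representative so that
\begin{enumerate}[(1)]
\item $\tw(\overline b)=\tw(b)$;
\item $\tw(b_{j,k})=\tw(b)+k\eps_j$ for every taut representative of $b$, every crossing $P_j$ of it, and every $k\in\Z$.
\end{enumerate}
\end{theo}

\begin{proof}
Suppose first that $\Sigma$ is not the torus. In each $C$-orbit of edges other than $\{e\}$, choose one edge $f_0$ and put $h(x^kf_0)=k$. This is well defined by Lemma~\ref{free}, and
\begin{equation}\label{height}
h(x^kf)=h(f)+k\qquad\text{for every edge } f\neq e.
\end{equation}
Given an edge $d=ue$ and edges $f,f'\neq d$, define the \emph{turn} from $f$ to $f'$ along $d$ by
\[
s(f,d,f')=h(u^{-1}f')-h(u^{-1}f).
\]
Replacing $u$ by $ux^k$ lowers both values of $h$ by $k$. So $s$ is well defined, and it is therefore invariant under $\pi$.

For a taut representative of $b$, with line \eqref{path}, put
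\begin{equation}\label{formula}
\tw(b)=\sum_{i=1}^n\eps_i\,s(e_{i-1},e_i,e_{i+1})
=\sum_{i=1}^n\eps_i\bigl(h(g_ie)-h(g_{i-1}^{-1}e)\bigr).
\end{equation}
The second equality comes from taking $u=u_i$ in the $i$-th turn. The summands of the first sum have period $n$, and they are read from the directed line in a $\pi$-invariant way. By Lemma~\ref{axis}, the sum depends only on $b$.

Reversing the curve reverses the line. This changes the sign of each crossing and the sign of each turn, which proves (1).

For (2), use the second sum. The element $g_j$ enters it only through $\eps_jh(g_je)$ and $-\eps_{j+1}h(g_j^{-1}e)$. Replace $g_j$ by $x^kg_j$. The first of these grows by $k\eps_j$, by \eqref{height}. The second is unchanged, because $g_j^{-1}x^{-k}e=g_j^{-1}e$. This proves (2).

If $\Sigma$ is the torus, then $T$ is a line whose edges all point the same way. So all crossings of a taut curve have the same sign $\eps$. Its class is $b=x^qy^{\eps n}$ for a unique $q\in\Z$, with $y$ as in Definition~\ref{t}. Put $\tw(b)=\eps q$. Reversal changes the signs of $\eps$ and $q$, and $b_{j,k}=x^{q+k}y^{\eps n}$. This gives (1) and (2).
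\end{proof}

\section{The brackets of oriented and unoriented curves}\label{brackets}

We now read off the Main Theorem, treating the two brackets together.

\begin{proof}[Proof of the Main Theorem]
If $t(a,b)=0$, then all four numbers vanish by Lemma~\ref{words}. Otherwise that lemma gives a taut representative $\beta$ of $b$ with $n=t(a,b)$ crossings. The loop product of $\alpha$ and $\beta$ at $P_j$ has class $b_{j,1}$. Reversing $\alpha$ changes this class to $b_{j,-1}$ and the sign of the crossing to $-\eps_j$. With \eqref{unoriented}, we get
\[
[a,b]=\sum_{j=1}^n\eps_j\,b_{j,1},\qquad
[\widehat a,\widehat b]=\sum_{j=1}^n\eps_j\,\widehat{b_{j,1}}-\sum_{j=1}^n\eps_j\,\widehat{b_{j,-1}} .
\]
By Theorem~\ref{twist}(2), every summand $z$ or $\widehat z$ carries the sign $\tw(z)-\tw(b)$. By Theorem~\ref{twist}(1), this number depends only on $\widehat z$. So no basis element occurs with both signs, and the two brackets have exactly $n$ and $2n$ terms.

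Any transverse representatives can be used to compute $[a,b]$, so this bracket has at most $i(a,b)$ terms. Thus $n\le i(a,b)$. The pair $\alpha,\beta$ shows that $i(a,b)\le n$.
\end{proof}

Let $a^m$ be the class of the curve that runs $m$ times around $\alpha$. The case $r=1$ of the next statement is in \cite[Section 8]{chas}.

\begin{cory}\label{iterate}
Let $a$ be simple and let $m,r\ge1$. Bracketing $b$ with $a^m$ a total of $r$ times gives exactly $(m\,i(a,b))^r$ terms. Bracketing $\widehat b$ with $\widehat{a^m}$ a total of $r$ times gives exactly $(2m\,i(a,b))^r$ terms.
\end{cory}

\begin{proof}
We may assume that $n=i(a,b)>0$. The formulas above hold for $a^m$ with $b_{j,\pm m}$ in place of $b_{j,\pm1}$ and with each summand repeated $m$ times. Every summand again has a taut representative with $n$ crossings, so $r$ steps produce $(mn)^r$ or $(2mn)^r$ summands. A summand reached by $l$ negative steps has sign $(-1)^l$ and twisting number $\tw(b)+m(r-2l)$. Its twisting number thus determines its sign, and nothing cancels.
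\end{proof}

\section{Examples}\label{examples}

The values of $\tw$ depend on the choice of $h$, but the differences in the following examples do not.

\begin{ex}
Let $\alpha$ be separating and let $b$ be given by a cyclically reduced word $w_1w_2$, with $\eps_1=1$ and $\eps_2=-1$. Then $[a,b]$ is the class of $xw_1w_2$ minus the class of $w_1xw_2$. These two classes are homologous and have the same intersection number with $a$. Formula \eqref{formula} reads
\[
\tw(b)=h(w_1e)+h(w_1^{-1}e)-h(w_2e)-h(w_2^{-1}e).
\]
Passing to the first term raises $h(w_1e)$ by one, and passing to the second raises $h(w_2e)$ by one. So the twisting numbers of the two terms differ by two.
\end{ex}

\begin{ex}
One of the two Dehn twists about $\alpha$ inserts $x^{\eps_j}$ at every crossing $P_j$. By Theorem~\ref{twist}(2), it raises $\tw(b)$ by $i(a,b)$, whereas a term of the bracket changes $\tw(b)$ by one. This makes precise the comparison of rates suggested in \cite[Section 13]{chas}.
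\end{ex}

\end{document}
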